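# Nonlocal constants and polynomial first integrals of every degree for Jacobi-type equations

Claude

*Autonomous unpublished manuscript*

**Summary.** For an arbitrary Jacobi-type equation we describe all additive and exponential nonlocal constants that are polynomial in the velocity and have a velocity-free integrand. We then decide, in all degrees, when they give true first integrals, assuming that the force is meromorphic in the normal coordinate. The least degree of such an integral is 1, 2 or 4, and degree 4 occurs for exactly one explicit family. Applications include equations of the Painlevé–Gambier classification.

## 1. Introduction

A first integral lowers the order of a differential equation, but it is hard to decide whether one exists. This remains true for integrals polynomial in the velocity, because their degree is not known in advance.

Conserved quantities are easier to find if they may depend on the history of the motion. Gorni and Zampieri [2] generate such *nonlocal constants* as follows.

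**Theorem 1** ([2]). *Let $x(t)$ solve the Euler–Lagrange equation of $L(t,x,\dot x)$, and let $x_\varepsilon(t)$ be a smooth family with $x_0=x$. Then*
$$\partial_{\dot x}L\;\partial_\varepsilon x_\varepsilon\big|_{\varepsilon=0}-\int_{t_0}^t\partial_\varepsilon L(s,x_\varepsilon,\dot x_\varepsilon)\big|_{\varepsilon=0}\,ds$$
*is constant.*

Scomparin [1] applied this theorem to the *Jacobi equation*
$$\ddot x+\tfrac12\varphi_x\dot x^2+\varphi_t\dot x+B=0,\tag{1}$$
where $\varphi(t,x)$ and $B(t,x)$ are analytic and letter subscripts $t,x,z$ denote partial derivatives. The equation is Lagrangian [3] and includes many Painlevé–Gambier equations [4]. Under additional hypotheses on $\varphi$ and $B$, Ref. [1] finds nonlocal constants of degree one or two in $\dot x$ whose integrands depend only on $t$ and $x$. It also gives sufficient conditions for them to become first integrals.

The underlying question about polynomial first integrals has a long history. Lewis and Leach [5] found all time-dependent potentials with an integral of degree at most two; see also [6, 7]. Higher degrees have been studied under periodicity assumptions by Kozlov [8], notably for trigonometric polynomials, and by Bialy [9], who settled degree four for doubly periodic potentials. Locally there is no rigidity: Pavlov and Tsarev [10] construct large families from reductions of the Benney chain. Isolated Emden–Fowler equations with integrals of higher degree are tabulated by Polyanin and Zaitsev [11].

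Every Jacobi equation has a normal form $\ddot z=f(t,z)$. Our main result, Theorem 3, solves the problem in all degrees when $f$ is meromorphic in $z$ on the whole plane. No periodicity or growth condition is imposed, and the time dependence is arbitrary analytic. This class contains all polynomial, rational, trigonometric and elliptic forces, and all the Painlevé–Gambier examples of [1]. We prove that an equation of this class with a polynomial first integral is either of Lewis–Leach type or equivalent to
$$\ddot z=q(t)z^{-7}+\gamma z^{-3},\tag{2}$$
where $q$ is a polynomial of degree at most four and $\gamma$ is a constant. The quartic integrals for $\gamma=0$ and $q\propto t$ or $t^3$ appear in [11]. We have not found the full family, or the classification, in the literature.

Section 2 describes the nonlocal constants of the general equation (1) and applies them to (2). Section 3 proves the classification. It first shows that the potential is rational, then separates two cases according to its quadratic part, and ends with applications.

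## 2. General Jacobi equation

We work locally, with complex analytic functions. Put
$$z=Z(t,x)=\int e^{\varphi/2}dx,\qquad p=\dot z=Z_t+e^{\varphi/2}\dot x .$$
One more differentiation turns (1) into its *normal form*
$$\ddot z=f(t,z),\qquad f=Z_{tt}-e^{\varphi/2}B.\tag{3}$$
Degrees in $\dot x$ and in $p$ coincide. The total derivative is $D=\partial_t+p\partial_z+f\partial_p$. Consider
$$F=\sum_{k=0}^n a_k(t,z)p^{n-k},\qquad a_0\ne0 .$$

**Theorem 2.** *Let $\varphi$ and $B$ be arbitrary.*

*(a) The function $F-\int_{t_0}^t g(s,z(s))\,ds$ is constant along all solutions if and only if, with $a_{-1}=a_{-2}=0$,*
$$\partial_za_k=-\partial_ta_{k-1}-(n-k+2)fa_{k-2}\quad(0\le k\le n),\qquad g=\partial_ta_n+fa_{n-1}.\tag{4}$$
*Thus these constants are obtained by quadratures and depend on $n+1$ arbitrary functions of $t$.*

*(b) Let $F=a_0\prod_j(p-w_j)^{k_j}$ with distinct $w_j(t,z)$. The function $F\exp\big(-\int_{t_0}^t g(s,z(s))\,ds\big)$ is constant along all solutions if and only if*
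$$a_0=a_0(t),\qquad \partial_tw_j+w_j\partial_zw_j=f,\qquad g=\dot a_0/a_0-\sum_jk_j\partial_zw_j .$$
*These constants also exist in every degree.*

*Proof.* For (a), compare powers of $p$ in $DF=g$. For (b), compare partial fractions in
$$g=\frac{DF}{F}=\frac{Da_0}{a_0}-\sum_jk_j\partial_zw_j+\sum_jk_j\frac{f-\partial_tw_j-w_j\partial_zw_j}{p-w_j}.$$
The Cauchy–Kovalevskaya theorem supplies the $w_j$, with arbitrary initial data. ∎

These computations are elementary. The recursion (4) is the usual one for polynomial integrals [8, 9], and the equation for $w_j$ is the Hamilton–Jacobi equation in differentiated form. Together they remove the hypotheses on $\varphi$, on $B$ and on the degree used in [1].

Both families come from Theorem 1, with $L=\frac12p^2+\int f\,dz$. The perturbations are $z+\varepsilon F_p$ and $z+\varepsilon F_pe^{-\int g}$. The corresponding integrands are $D(pF_p-F)+g$ and $\frac d{dt}\big[(pF_p-F)e^{-\int g}\big]$.

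**Remark 1.** As in [1], such a constant becomes local when $g=D\psi(t,z)$. This forces $\psi=\psi(t)$, so the result is a polynomial first integral. Conversely, every polynomial first integral arises with $g=0$.

The normal form is preserved by the *Kummer–Liouville transformations*
$$z=\rho(t)\tilde z+\sigma(t),\qquad d\tilde t=\rho^{-2}dt,\qquad \tilde f=\rho^3(f-\ddot\rho\tilde z-\ddot\sigma).\tag{5}$$
For a first integral, (4) gives $a_0=a_0(t)$ and $a_1=-\dot a_0z+a_*(t)$. Choosing $\rho^n=a_0$ and $na_0\dot\sigma-\dot a_0\sigma+a_*=0$, we achieve
$$a_0=1,\qquad a_1=0.\tag{6}$$
Then $n=1$ gives $f=0$, and $n=2$ gives $f=f(z)$. This is the result of Lewis and Leach [5]. In the original variables, (4) shows that an integral $up^2+(\sigma-\dot uz)p+a_2$, with $(u(t),\sigma(t))\neq(0,0)$, exists exactly when
$$2uf_t+(\dot uz-\sigma)f_z+3\dot uf=\dddot u\,z-\ddot\sigma.\tag{7}$$

### 2.1. Application: a nonlocal constant of degree four

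**Example 1.** Consider (2) with an arbitrary function $q(t)$, and set $E=p^2+\frac13qz^{-6}+\gamma z^{-2}$. Then
$$DE=\tfrac13\dot qz^{-6},\qquad D(zp)=E+\tfrac23qz^{-6},\qquad D(z^3p)=3z^2E-2\gamma .$$
By these three formulas, the polynomial
$$F=qE^2-\dot q\,zpE+\tfrac12\ddot q\,z^2E-\tfrac16\dddot q\,z^3p+\tfrac1{24}q^{(4)}z^4-\tfrac1{12}\dot q^2z^{-4}-\tfrac13\gamma\ddot q\tag{8}$$
satisfies $DF=\frac1{24}q^{(5)}z^4$. Hence $F-\frac1{24}\int q^{(5)}z^4dt$ is a nonlocal constant. If $q$ is a polynomial of degree at most four, $F$ is a first integral.

For $q\ne0$, condition (7) reduces to $\sigma=0$, $\dddot u=0$ and $u\dot q=2\dot uq$. So an integral of degree at most two exists only if $q$ is the square of a polynomial of degree at most two.

## 3. Meromorphic Jacobi equation

We call (1) *meromorphic* if $f$ extends meromorphically to $\Delta\times\mathbb C$, where $\Delta$ is a disc in the $t$-plane. We shrink $\Delta$ whenever convenient. Transformations (5) preserve this property.

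Let $F$ be a nonconstant polynomial first integral of least degree $n$, among all those with coefficients holomorphic on some connected open subset of $\Delta\times\mathbb C$. No global assumption is made on $F$. Until Subsection 3.4 we suppose
$$n\ge3,$$
and we normalize $F$ by (6). We may assume that $F$ is defined on $\Delta\times\Omega$, where $\Omega$ is a disc, and that this set avoids the polar set $\Sigma$ of $f$.

The quadratures (4) continue $F$, as a germ in $(t,z)$, along every path in $(\{t\}\times\mathbb C)\setminus\Sigma$. Two continuations to the same point differ by a first integral of lower degree, hence by a constant. Therefore $a_2,\dots,a_{n-1}$ and $da_n$ are single-valued off $\Sigma$. In particular, $V=a_2/n$ is a single-valued potential, with $V_z=-f$.

Put $H=\frac12p^2+V$ and $m=\lfloor n/2\rfloor$, and write
$$2^{-m}F=U+pW,\qquad U=\sum_{i=0}^mU_iH^{m-i},\qquad W=\sum_{i=0}^mW_iH^{m-i}.$$
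We regard $U$ and $W$ as functions of the independent variables $t,z,H$. Since $DH=V_t$, the equation $DF=0$ splits into
$$U_z+W_t+V_tW_H=0,\qquad U_t+V_tU_H+2(H-V)W_z-V_zW=0.\tag{9}$$
Let $\mathcal Lw=2Vw_z+V_zw$. For $0\le i\le m$, equations (9) read
$$\partial_zU_i=-\partial_tW_i-(m-i+1)V_tW_{i-1},\tag{10}$$
$$2\partial_zW_{i+1}=\mathcal LW_i-\partial_tU_i-(m-i+1)V_tU_{i-1}.\tag{11}$$
Here $U_{-1}=W_{-1}=0$, and the recursion must terminate with $W_{m+1}=0$.

If $n$ is odd, then $U_0=0$ and $W_0=1$. If $n$ is even, then
$$U_0=1,\qquad U_1=W_0=W_1=0,\qquad \partial_zW_2=-\tfrac m2V_t,\qquad a_3=4W_2.\tag{12}$$

### 3.1. Reduction to a rational potential

**Lemma 1.** *If $n$ is odd, then $\Sigma$ is empty. If $n$ is even, then $\Sigma$ consists of lines $z=\mathrm{const}$, and $U_i$, $W_i$, $V_t$, $\mathcal LW_i$ are holomorphic on $\Delta\times\mathbb C$.*

*Proof.* Away from isolated points, $\Sigma$ is locally a graph $z=z_0(t)$. By (4) and single-valuedness, all the $U_i$ and $W_i$ are meromorphic there, except that $U_m$ may contain a constant multiple of $\log(z-z_0)$.

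Let $\operatorname{ord}$ denote the order in $z-z_0(t)$, and let $\operatorname{ord}V=-k$, with $k\ge1$. Either partial derivative lowers the order by at most one. If $\operatorname{ord}w=d\le0$, then $\operatorname{ord}\mathcal Lw=d-k-1$, because $2d-k\neq0$.

Suppose that some $W_j$ has order $d\le0$, and take the first such $j$. Put $d_i=d-(i-j)k$. We claim that, for $i\ge j$,
$$\operatorname{ord}W_i=d_i,\qquad \operatorname{ord}\partial_zU_i\ge d_i-1 .$$

First, the terms $V_tW_{i-1}$ and $V_tU_{i-1}$ have order at least $d_i-1$. For $i>j$ this follows from the inductive hypothesis and $\operatorname{ord}V_t\ge-k-1$. For $i=j$ they vanish if $n$ is odd, so that $j=0$, or if $n$ is even and $j=2$. If $n$ is even and $j>2$, they are holomorphic by (12) and (10).

Now (10) gives the bound on $\partial_zU_i$. Hence $\operatorname{ord}\partial_tU_i\ge d_i-1$, even in the presence of the logarithm. The right side of (11) therefore has order exactly $d_i-k-1\le-2$, and $\operatorname{ord}W_{i+1}=d_{i+1}$. For $i=m$ this contradicts $W_{m+1}=0$.

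So every $W_i$ vanishes on the graph, which is impossible for odd $n$. For even $n$, (12) shows that $V_t$ is holomorphic, and hence $\dot z_0=0$. Equations (10) and (11) give the remaining assertions. ∎

The next two lemmas use only (9)–(12) and the holomorphy just proved. They do not use the minimality of $n$.

**Lemma 2.** *If $n=2m\ge4$ and $V_t\not\equiv0$, then the $U_i$ and $W_i$ are polynomials in $z$, and $V$ is rational in $z$.*

*Proof.* Put $Y=(H-V)W^2$. By (9),
$$Y_z=-W(U_t+V_tU_H),\tag{13}$$
so the coefficients of $Y$ are holomorphic. The same holds for $R=VW_2^2$, which is the coefficient of $H^{2m-4}$ in $HW^2-Y$. Direct differentiation and (12) give
$$WY_H-2W_HY=W^3,\qquad W_2R_t-2R\,\partial_tW_2=-\tfrac1{2m}\partial_z(W_2^4).\tag{14}$$

Suppose that some $W_i$ is not a polynomial in $z$. Assume $\Delta\supset\{|t|\le2r\}$, and for $s\ge1$ set
$$K(s)=\{|t|\le r(2-1/s),\ |z|\le s\},\qquad M(s)=\max_{2\le i\le m}\ \max_{K(s)}|W_i|^{1/(i-1)}.$$
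Then $\log M(s)/\log s\to\infty$.

As in Borel's classical growth lemma, there are $s_j\to\infty$ such that
$$M(s_j+\delta_j)\le2M(s_j),\qquad \delta_j=(\log M(s_j))^{-2}.$$
Otherwise, iterating $s\mapsto s+(\log M(s))^{-2}$ from a large value would double $M$ at each step while $s$ stayed bounded.

For $G$ holomorphic on $\Delta\times\mathbb C$, define
$$\|G\|=\sup_{0<\lambda<1}\ \limsup_{j\to\infty}\frac{\log\max_{K(s_j+\lambda\delta_j)}|G|}{\log M(s_j)} .$$
Both $s_j$ and $1/\delta_j$ are $M(s_j)^{o(1)}$. Cauchy's estimates and integration from $z=0$ therefore give
$$\|G_t\|,\ \|G_z\|\le\|G\|\le\max(0,\|G_z\|).$$
Moreover,
$$\|G_1+G_2\|\le\max(\|G_1\|,\|G_2\|),\qquad \|G_1G_2\|\le\|G_1\|+\|G_2\|,\qquad \|G^k\|=k\|G\|.$$

By construction $\|W_i\|\le i-1$, with equality for some $i$. Let $l\ge2$ be the largest such index. From (12) and (10) we get $\|V_t\|\le1$ and $\|U_i\|\le i-1$ for $i\ge2$.

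For polynomials in $H$, put $\|\sum G_kH^k\|=\max_k(\|G_k\|+k)$. Then $\|W\|=m-1$, and the terms of $W$ of degree below $m-l$ have norm less than $m-1$. Also,
$$\|U_t+V_tU_H-mV_tH^{m-1}\|\le m-1 .$$
Integrate (13), noting that $\deg_HY\le2m-3$. We find that $\|Y\|\le2m-1$, and that the terms of $Y$ of degree below $2m-1-l$ have norm less than $2m-1$.

Consider the first identity in (14). On its left side, all terms of degree below $3m-2l-2$ have norm less than $3m-3$. On its right side, the term of degree $3m-3l$ is $W_l^3H^{3m-3l}$ plus terms of smaller norm, so it has norm exactly $3m-3$. Hence $3m-3l\ge3m-2l-2$, that is, $l=2$.

With $l=2$, the terms of degree $2m-4$ in both $HW^2$ and $Y$ have norm less than $2m-1$. Thus $\|R\|<3$. The second identity in (14) now gives
$$4=\|W_2^4\|\le\max(0,\,1+\|R\|)<4,$$
a contradiction.

So the $W_i$ are polynomials in $z$. By (12), (10) and (13), so are $V_t$, $U_i$ and $R$. Finally, $W_2\not\equiv0$ and $V=R/W_2^2$. ∎

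**Lemma 3.** *Under the hypotheses of Lemma 2,*
$$V=V_0(z)+b(t)z^2+c(t)z+v(t),\tag{15}$$
*where $V_0$ is rational and vanishes at infinity.*

*Proof.* Since $V_t$ is a polynomial in $z$, the polar parts of $V$ do not depend on $t$. Suppose that the polynomial part has degree $d\ge3$, and let $j=\deg V_t\le d$. Put $d_i=(i-2)d+j+1$, so that $\deg W_2=d_2$.

Inductively, if $\deg W_i=d_i$, then (10) gives $\deg U_i\le d_i+1$. In (11), the term $\mathcal LW_i$ has degree $d_i+d-1$, while the other terms have degree at most $d_i+1$. Hence $\deg W_{i+1}=d_{i+1}$, contradicting $W_{m+1}=0$. ∎

If $n$ were odd, $F^2$ would be a normalized integral with holomorphic coefficients and the same $V$. Applying Lemmas 2 and 3 to it, we would find that the equation is autonomous or linear, so that $n\le2$. Therefore **$n=2m$ is even, and (15) holds with $V_0\ne0$.**

By Lemma 1, each $W_i(t,\cdot)$ belongs to the time-independent vector space
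$$\mathcal W=\{w\in\mathbb C[z]:\ 2V_0\,w_z+(V_0)_z\,w\in\mathbb C[z]\}.$$
Expansion at a pole $z_0$ of $V_0$, of order $k$, gives the following facts.

- **(W1)** A nonzero $w\in\mathcal W$ vanishes at $z_0$ to order $k/2$ or to order at least $k+1$. In particular, $1\notin\mathcal W$.
- **(W2)** If $z_0$ is a simple zero of some element of $\mathcal W$, the polar part of $V_0$ there is $\gamma_2(z-z_0)^{-2}+\gamma_1(z-z_0)^{-1}$ with $\gamma_2\neq0$. Every $w\in\mathcal W$ then satisfies $\gamma_2w_{zz}(z_0)+\gamma_1w_z(z_0)=0$.
- **(W3)** Consequently, if $\mathcal W$ contains a polynomial of degree one, then $V_0=\gamma_2(z-z_0)^{-2}$.

### 3.2. The $\dot b=0$ case

We show that this case is impossible. We have $\dot c\not\equiv0$, since otherwise $f$ is autonomous.

If $V_0=\gamma_2(z-z_0)^{-2}$, then (W2) applied to $W_2$ gives $\dot c=0$. So, by (W1) and (W3), $\mathcal W$ contains no nonzero polynomial of degree at most one. The coefficients of $1$ and $z$ in an element of $\mathcal W$ are thus fixed linear functions of its other coefficients. In particular, $W_2$ is $\dot c$ times a fixed quadratic polynomial, and $v=\lambda c+\mathrm{const}$ for a constant $\lambda$.

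By (10) and (11), $\deg W_i\le2i-2$ and $\deg U_i\le2i-1$. The coefficient $w_i$ of $z^{2i-2}$ in $W_i$ satisfies
$$w_2=-\tfrac m4\dot c,\qquad 4i(2i-1)\,w_{i+1}=\big(\partial_t^2+2(2i-1)^2b\big)w_i,\qquad w_{m+1}=0 .$$
Hence $c$ is a polynomial if $b=0$. If $b\ne0$, it is a Laurent polynomial in $e^{\omega t}$, where $\omega^2=-2b$.

Let $\mathcal R$ be $\mathbb C[t]$ in the first case and $\mathbb C[t,e^{\pm\omega t}]$ in the second. This ring is closed under differentiation and integration. Let $t\to\infty$ along a ray on which $|c|\to\infty$, with $\omega t$ real if $b\ne0$. Put $\ell=\dot c/c=O(1)$. Comparison of leading terms shows that, for $h\in\mathcal R$ and $i\ge1$,
$$h=O(c^i)\iff\dot h=O(\ell c^i).$$

We prove the following statements by induction on $i=2,\dots,m+1$. All estimates refer to coefficients in $z$.

1. $W_i$ and $U_{i-1}$ have coefficients in $\mathcal R$, with $W_i=O(\ell c^{i-1})$, $U_{i-1}=O(c^{i-1})$ and $\partial_zU_{i-1}=O(c^{i-2})$.
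2. The coefficient of $z^i$ in $W_i$ is asymptotic to a nonzero multiple of $\ell c^{i-1}$, and all higher coefficients are $o(\ell c^{i-1})$.

Both hold for $i=2$. Assume them up to $i$. Equation (10) shows that $\partial_zU_i$ has coefficients in $\mathcal R$ and is $O(c^{i-1})$. So (11) becomes
$$2\partial_zW_{i+1}=c\big[2(z+\lambda)\partial_zW_i+W_i\big]-\partial_tU_i(t,0)-(m-i+1)\,\dot c\,(z+\lambda)\,U_{i-1}(t,0)+O(\ell c^{i-1}).$$
The coefficients of $z^k$ in $W_{i+1}$, for $k\ge2$, therefore lie in $\mathcal R$ and are $O(\ell c^i)$. Since $W_{i+1}\in\mathcal W$, the same holds for $k=0,1$.

The constant term of the displayed equation then shows that $U_i(t,0)$ lies in $\mathcal R$ and is $O(c^i)$. This proves statement 1 for $i+1$. Statement 2 follows from the coefficients of $z^k$ with $k\ge i\ge2$, where only the bracket contributes at leading order.

Thus $W_{m+1}\ne0$, a contradiction.

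### 3.3. The $\dot b\ne0$ case

Here we determine $b$ from the expansion of $F$ at $z=\infty$. We then use the monodromy around a singular time to determine $V_0$ and $c$.

Let $\xi_1,\xi_2$ solve $\ddot\xi=-2b\xi$, with $\xi_1\dot\xi_2-\dot\xi_1\xi_2=1$, and let $y$ solve $\ddot y=-2by-c$. We make the transformation of type (5)
$$\theta=1/\xi_1,\qquad T=\xi_2/\xi_1,\qquad X=\theta(z-y).$$
Primes denote $d/dT=\theta^{-2}d/dt$. Then
$$P:=X'=p/\theta+\theta'z-(\theta y)',\qquad b=\tfrac12\theta^3\theta'',\qquad c=-\theta^3(\theta y)''.\tag{16}$$
Write $V_0=\eta/z+O(z^{-2})$ at infinity. The equation of motion becomes
$$X''=-\theta^{-3}(V_0)_z=\eta\,\theta^{-1}X^{-2}+O(X^{-3}).$$

**Expansion at infinity.** By (4), the rational functions $a_k$ are $O(z^k)$. Expanding $F$ into homogeneous parts in $(X,P)$ gives
$$F=\sum_{j\ge0}P^{n-j}\phi_j(T,S),\qquad S=T-X/P,$$
where $\phi_j$ is a Laurent polynomial in $T-S$ of degree at most $n-j$.

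The operator $\partial_T+P\partial_X$ annihilates $P$ and $S$, while the force term lowers the homogeneous degree by at least three. Hence $\phi_0,\phi_1,\phi_2$ do not depend on $T$. Their only possible finite pole is $S=T$, so they are polynomials in $S$. With $\phi=\phi_0$, the next equation is
$$\partial_T\phi_3=-\eta\,\theta^{-1}\,\frac{n\phi(S)+(T-S)\phi'(S)}{(T-S)^2}.\tag{17}$$
The normalization (6) gives
$$\theta^n=\phi(T),\qquad n\theta^{n+1}y'=\phi_1(T).\tag{18}$$

The leading part $P^n\phi(S)$ is a binary form, with constant coefficients, in $\xi_1p-\dot\xi_1z$ and $\xi_2p-\dot\xi_2z$. For a generic choice of $\xi_1$, we thus have $\deg\phi=n$. So $\theta$ is a constant times $\prod(T-T_i)^{\nu_i}$, with $\nu_i>0$ and $\sum\nu_i=1$.

If all $\nu_i\ge\frac12$, then $\theta^2$ is a quadratic polynomial, and $b$ is constant by (16). Hence, after translating $T$, there is a root at $T=0$ with
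$$\theta=\theta_0T^\nu(1+O(T)),\qquad 0<\nu<\tfrac12 .$$
By (16)–(18), the functions $\theta,y,b,c$ and the coefficients of $\phi_3$ continue analytically to a slit neighbourhood of $T=0$.

Let $\mathcal M_j$ be $\theta^j$ times the field of meromorphic germs at $0$. Monodromy acts on it by $e^{2\pi ij\nu}$. So $\mathcal M_j=\mathcal M_k$ exactly when $(j-k)\nu\in\mathbb Z$, and the sum of distinct spaces $\mathcal M_j$ is direct.

By (18), $y'\in\mathcal M_{-1}$. Termwise integration gives $y\in\mathbb C+\mathcal M_{-1}$. We translate $z$ by a constant, which leaves $\eta$ unchanged, so that $y\in\mathcal M_{-1}$. Then $X$ and $P$ are affine functions of $\theta z$ and $p/\theta$ with meromorphic coefficients.

**The coefficient $a_3$.** Partial fractions in (17), together with (18), give
$$\phi_3=\chi(S)+\eta h,\qquad h=\frac{n\theta^{n-1}}{T-S}+\tilde h(T,S).$$
Here $\chi$ and $\tilde h$ are polynomials in $S$ of degree at most $n-3$. The coefficients of $\chi$ are constant, and those of $\tilde h$ lie in $\mathcal M_{-1}$. Equation (17), without the factor $\eta$, determines $h$ uniquely in this class.

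The lowest homogeneous part of $h$ in $(T,S)$ solves the same equation with $\theta=\theta_0T^\nu$ and $\phi=\theta_0^nS^{n\nu}$. Differentiation shows that it is
$$n\theta_0^{n-1}\,\frac{S^{n\nu-1}T^{1-\nu}}{T-S}.$$
Consequently $\tilde h(T,T)=-n(n\nu-1)\theta_0^{n-1}T^{n\nu-\nu-1}+O(T^{n\nu-\nu})$.

Now $a_3=4W_2$ is a polynomial in $z$, and the terms with $j\ge4$ contribute only negative powers of $z$ to it. The sum of the terms with $j\le3$, with $\eta h$ omitted, is a polynomial in $T,X,P$. Its coefficient of $z^ip^{n-3}$ therefore lies in $\mathcal M_{i-n+3}=\mathcal M_{i+3}$. Adding the contribution of $h$, we obtain
$$a_3=\mu_3z^3+\mu_2z^2+\mu_1z+\mu_0+\eta N,\qquad \mu_i\in\mathcal M_{i+3},\tag{19}$$
where
$$N=n(n-2)\theta\theta'+\theta^{3-n}\tilde h(T,T)\in\mathcal M_2,\qquad N\sim n(1-2\nu)\theta_0^2\,T^{2\nu-1}.$$
By (12),
$$\mu_3=-\tfrac n3\dot b,\qquad \mu_2=-\tfrac n2\dot c,\qquad \mu_1=-n\dot v .$$
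From (16), $\dot b\sim\nu(\nu-1)(2\nu-1)\theta_0^6T^{6\nu-3}$. In particular, $N\neq0$ and $N/\mu_3$ is not constant.

**Separation by monodromy.** Membership in $\mathcal W$ is expressed by linear relations with constant coefficients. So each monodromy component of (19) lies in $\mathcal W$. Among $\mathcal M_2,\dots,\mathcal M_6$, the only coincidences are:

- $\mathcal M_6=\mathcal M_3$ and $\mathcal M_5=\mathcal M_2$, when $\nu=\frac13$;
- $\mathcal M_6=\mathcal M_2$, when $\nu=\frac14$.

If $\nu\ne\frac13$, then either $\eta N$ or $\mu_3z^3+\eta N$ is a component. It vanishes at a pole of $V_0$, which forces $\eta=0$. Thus, for every $\nu$,
$$\mu_3z^3+\mu_0\in\mathcal W,\qquad \mu_2z^2+\eta N\in\mathcal W,\qquad \mu_1z\in\mathcal W.\tag{20}$$
Evaluating the first polynomial at a pole shows that $\mu_0=\kappa\mu_3$ for a constant $\kappa$. Hence
$$Q=z^3+\kappa\in\mathcal W .$$

If $\kappa=0$, the only pole is $0$, and (20) gives $\eta=0$. For $V_0=\sum\gamma_jz^{-j}$, the condition $z^3\in\mathcal W$ says that $\sum(6-j)\gamma_jz^{2-j}$ is a polynomial. Therefore
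$$V_0=\gamma_6z^{-6}+\gamma_2z^{-2}.\tag{21}$$
By (W1), $z^2\notin\mathcal W$, so $\mu_2=0$.

If $\kappa\ne0$, every pole $z_0$ is a simple root of $Q$. Applying (W2) to $Q$ shows that the residue of $V_0$ at $z_0$ is $-2\gamma_2/z_0\neq0$, and that
$$w(z_0)=0,\qquad z_0w_{zz}(z_0)=2w_z(z_0)\qquad\text{for all }w\in\mathcal W.\tag{22}$$
For the second polynomial in (20), this gives $\mu_2=0$ and $\eta=0$. The residues sum to $\eta$, so there are at least two poles.

In both cases $c$ is constant, and $(\theta y)''=-c\,\theta^{-3}$. The left side is meromorphic with zero residue. The function $\theta^{-3}$ is either branched or, when $\nu=\frac13$, has a simple pole. Hence $c=0$.

We may now replace $y$ by $0$. For (21), the substitution $X=\theta z$ gives
$$X''=6\gamma_6\,\theta^4X^{-7}+2\gamma_2X^{-3}.\tag{23}$$
If $\gamma_6=0$, this equation is autonomous, contrary to $n\ge3$. So, in every remaining case, (W3) gives $z\notin\mathcal W$, and $\mu_1=0$. We have shown that
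$$V=V_0+bz^2+v,\qquad \dot v=0,\qquad V_0=O(z^{-2}),\qquad W_2=-\tfrac m6\dot b\,Q .$$

**The coefficient $W_3$.** The polynomial $2V_0Q_z+(V_0)_zQ$ is bounded at infinity, hence constant. Equations (10) and (11) with $i=2$ give
$$-\tfrac{12}m\partial_zW_3=b\dot b\,(8z^4+2\kappa z)+\dddot b\,(\tfrac14z^4+\kappa z)+6v\dot b\,z^2+(\text{a function of }t).$$
This also holds for $m=2$, where $W_3=0$. Integrating and subtracting a multiple of $Q$, we get
$$\Lambda_1z^5+\kappa\Lambda_2z^2+\lambda_1z+\lambda_0\in\mathcal W,\qquad \Lambda_1=\tfrac1{20}(\dddot b+32b\dot b),\qquad \Lambda_2=\tfrac12\dddot b+b\dot b,\tag{24}$$
for some functions $\lambda_0(t)$ and $\lambda_1(t)$.

Suppose $\kappa\ne0$. At a pole, where $z_0^3=-\kappa$, conditions (22) read
$$\kappa z_0(5\Lambda_1+\Lambda_2)+\lambda_1=0,\qquad \kappa z_0^2(\Lambda_2-\Lambda_1)+\lambda_1z_0+\lambda_0=0 .$$
Two distinct poles also have distinct squares, so $\Lambda_1=\Lambda_2=0$. This implies $b\dot b=0$, a contradiction.

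Thus $\kappa=0$ and $\gamma_6\ne0$. By (W1), a nonzero element of $\mathcal W$ vanishes at $0$ to order $3$ or at least $7$. Hence (24) gives $\Lambda_1=0$. Substituting $b=\frac12\theta^3\theta''$ and $d/dt=\theta^2d/dT$, we find
$$0=\dddot b+32b\dot b=\tfrac18\,\theta^6\,\frac{d^5(\theta^4)}{dT^5}.$$
So $\theta^4$ is a polynomial of degree at most four, and (23) has the form (2). This polynomial is not a square, because $b$ is not constant.

### 3.4. The classification

**Theorem 3.** *Suppose that a meromorphic Jacobi equation has a nonconstant first integral polynomial in the velocity, and let $n$ be the least degree of such an integral. Then*
$$n\in\{1,2,4\}.$$
*Over a subdisc of $\Delta$, a transformation (5) takes the normal form into:*

1. *$\ddot z=0$, if $n=1$;*
2. *an autonomous equation $\ddot z=f(z)$, if $n=2$;*
3. *$\ddot z=q(t)z^{-7}+\gamma z^{-3}$, if $n=4$, where $\gamma$ is constant and $q$ is a polynomial of degree at most four that is not the square of a polynomial.*

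*Conversely, every equation in item 3 has least degree four, and (8) is a first integral of it.*

*Proof.* For $n\le2$, use (6). For $n\ge3$, Subsections 3.1–3.3 reduce the equation to item 3 and show that $n$ is even. Example 1 then gives $n=4$.

Conversely, Example 1 shows that an equation in item 3 has a quartic integral and none of degree at most two. Least degree three has just been excluded. ∎

**Remark 2.** By Remark 1, Theorem 3 determines all meromorphic Jacobi equations for which some nonlocal constant of Theorem 2 becomes a first integral. Unless $f$ has exactly one pole, of order seven, the linear condition (7) decides the question for all degrees at once.

### 3.5. Application: Painlevé–Gambier and power-law equations

**Example 2.** Ref. [1] gives nonlocal constants for
$$\ddot x=6x^2+t\qquad\text{and}\qquad \ddot x=\frac{\dot x^2}{2x}+4x^2+2tx .$$
Their normal forces are $6z^2+t$ and $\frac12z^3+tz$. In both cases (7) forces $u=\sigma=0$. So no nonlocal constant of Theorem 2, of any degree, becomes a nonconstant first integral. This agrees with the known irreducibility of these Painlevé equations.

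**Example 3.** Let the coefficient in the autonomous family of [1] depend on time:
$$\ddot x-\frac{\alpha}{2x}\dot x^2+\beta(t)x^k=0,\qquad \alpha\neq2,\quad\beta\not\equiv0 .$$
The normal force is a constant multiple of $\beta(t)z^l$, with $l=(2k-\alpha)/(2-\alpha)$. Suppose that $l$ is an integer other than $0,1,2$.

Condition (7) becomes $\sigma=0$, $\dddot u=0$ and $2u\dot\beta+(l+3)\dot u\beta=0$. A transformation (5) to the form (2) requires $l=-7$, $\sigma=0$ and $\ddot\rho=0$. In that case $\beta$ is proportional to $\rho^4q(\tilde t)$, which is a polynomial in $t$ of degree at most four.

Hence a polynomial first integral exists if and only if one of the following holds:

- $\beta=Cu^{-(l+3)/2}$, with $C$ constant and $u$ a polynomial of degree at most two;
- $l=-7$, and $\beta$ is a polynomial of degree at most four.

For instance, $x=z^2$ turns (2) into the Jacobi equation
$$\ddot x-\frac{\dot x^2}{2x}-\frac{2q(t)}{x^3}-\frac{2\gamma}{x}=0 .$$

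**Example 4.** The meromorphy hypothesis cannot be dropped. The equation $\ddot z=tz^{-1/2}$, listed in [11], has the first integral
$$p^3-6tz^{1/2}p+4z^{3/2}+2t^3,$$
while (7) has no nonzero solution. Its least degree is therefore three. Theorem 3 makes no assertion about such branched forces, or about integrals that are not polynomial in the velocity.
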